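# A short proof of the approximate Loebl–Komlós–Sós Conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a series of four papers, Hladký, Komlós, Piguet, Simonovits, Stein and Szemerédi proved the following. If $\alpha>0$ and $k$ is large, then an $n$-vertex graph in which at least $(\frac12+\alpha)n$ vertices have degree at least $(1+\alpha)k$ contains all trees of order $k$. We give a short, self-contained proof of this theorem. It needs no decomposition of the host graph. Regularity is applied only inside one subgraph of small maximum degree, and elsewhere the tree is embedded greedily.

## 1 Introduction

The following conjecture says that a large median degree forces all trees of a given order.

**Conjecture 1.1** (Loebl–Komlós–Sós [EFLS95]). *If at least half of the vertices of a graph have degree at least $k-1$, then the graph contains all trees with $k$ vertices.*

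For large dense host graphs, approximate versions were proved in [AKS95, PS12] and exact versions in [Zha11, Coo09, HP16]. The general approximate version is the main result of the series [HKP+I]–[HKP+IV].

**Theorem 1.2.** *Given $\alpha>0$, there is $k_0$ such that the following holds for all $k>k_0$ and all $n$. If at least $(\frac12+\alpha)n$ vertices of an $n$-vertex graph $G$ have degree at least $(1+\alpha)k$, then $G$ contains every tree of order $k$.*

The original proof takes about two hundred pages and is, to our knowledge, the only one. For trees of bounded degree, Pokrovskiy [Pok24] derived the theorem from his hyperstability theorem and the dense case. The related Erdős–Sós Conjecture was recently settled by a counting argument due to GPT-6 Astra (see [Woo26]), which we do not use.

The original proof has three stages: *(a)* a sparse decomposition of $G$ is constructed, *(b)* a rough structure is found in it and refined into one of ten configurations, and *(c)* the tree is embedded in each configuration. We prove Theorem 1.2 in full without stage *(a)*, and with a single structure and a single embedding. Three observations make this possible.

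- After a light cleaning, almost every vertex with many unused neighbours lies in a subgraph of linear minimum degree on the unused vertices (Lemma 3.1). So vertices of large degree need neither regularity nor expansion.
- Vertices of small degree can be handled by a largest subgraph with a given maximum degree. A random choice turns this subgraph into a matching of regular pairs (Lemma 3.2). This replaces the Gallai–Edmonds theorem and the augmentation of regularized matchings in [HKP+II].
- If regular pairs are split in the proportions of the subtrees they will receive, then the tree can be embedded from the root downwards by counting (Section 5).

Several ingredients come from earlier work. The cutting of the tree and the two cases of Lemma 4.1 follow [AKS95, PS12]. Dense spots and nowhere-dense graphs are from [HKP+I], which builds on unpublished work of Ajtai, Komlós, Simonovits and Szemerédi. Lemma 4.1 takes the place of the rough structure lemma of [HKP+II], and its double counting is adapted from there. Random splitting, shadows and iterated cleaning appear in [HKP+III]. Matchings with sides in a prescribed ratio appear in [KPR20, DPRS26].

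We use no result from these papers. We quote only the regularity lemma, König's theorem, and the inequalities of Markov, Chebyshev and Hoeffding.

## 2 Notation and preliminaries

### 2.1 General notation

We may assume $\alpha\le\frac12$. Throughout, we fix constants
$$\alpha\gg\delta\gg\xi\gg d\gg\varepsilon\gg\nu\gg\beta\gg\rho\gg\tau\gg 1/k,$$
each sufficiently small in terms of those before it, with $1/\delta\in\mathbb N$. We put $K:=\lceil(1+\alpha)k\rceil\le 2k$ and $\Delta:=\xi k$. Irrelevant rounding is ignored, and $o(1)$ refers to $k\to\infty$.

We write $\deg(v,U)$ for the number of neighbours of $v$ in $U$, and $e(X,Y)$ for the number of ordered pairs of adjacent vertices in $X\times Y$. The *volume* and the *shadow* of a vertex set $Z$ are
$$\operatorname{vol}(Z):=\sum_{v\in Z}\deg(v),\qquad \operatorname{sh}(Z):=Z\cup\{v:\deg(v,Z)>\xi\deg(v)\}.$$
Counting the edges at $Z$ gives $\operatorname{vol}(\operatorname{sh}(Z))\le 2\operatorname{vol}(Z)/\xi$.

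Recall that a graph with $m$ edges and $N$ vertices has a subgraph of minimum degree at least $m/N$. A graph of minimum degree at least $t$ contains every rooted tree of order at most $t$, with the root at any prescribed vertex.

### 2.2 Regular pairs

A pair $(X,Y)$ of disjoint vertex sets is *$\eta$-regular* if any two sets $X'\subseteq X$ and $Y'\subseteq Y$ with $|X'|\ge\eta|X|$ and $|Y'|\ge\eta|Y|$ span a density within $\eta$ of that of $(X,Y)$.

**Lemma 2.1** (Regularity lemma [Sze78]). *For each $\eta>0$ there is $t$ with the following property. The vertices of any bipartite graph of order $N\ge t$ can be partitioned into an exceptional set of size at most $\eta N$ and at most $t$ clusters of equal size, each inside a colour class, so that at most $\eta N^2$ edges lie in pairs of clusters that are not $\eta$-regular.*

Call a pair $(X,Y)$ with $|X|=|Y|=m$ *dense* if each of its vertices has at least $dm$ neighbours on the opposite side, and $e(X',Y')\ge d|X'||Y'|$ for all $X'\subseteq X$ and $Y'\subseteq Y$ of size at least $\varepsilon m$. The following is immediate.

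**Fact 2.2.** *If $Z$ is a set of at least $\varepsilon m$ vertices on one side of such a pair, then fewer than $\varepsilon m$ vertices on the other side have fewer than $d|Z|$ neighbours in $Z$.*

### 2.3 LKS graphs

From now on, $G=(V,E)$ satisfies the hypothesis of Theorem 1.2 and is edge-minimal with this property. Put
$$L:=\{v:\deg(v)\ge K\},\qquad S:=V\setminus L,\qquad H:=\{v:\deg(v)>K\}.$$
Then $|L|-|S|\ge2\alpha n$. By minimality, every edge has an end of degree exactly $K$. Hence $\operatorname{vol}(V)\le 2Kn$, and
$$\text{every neighbour of a vertex in }S\cup H\text{ lies in }L\setminus H.\tag{2.1}$$

### 2.4 Cutting trees

Let $T$ be a tree of order $k$ with a root $r$. Given a set $W\ni r$ of *cut vertices*, we call the components of $T-W$ *shrubs*. The *root* of a shrub is its vertex closest to $r$, and the *parent* of the shrub is the parent of its root. A vertex of a shrub is *even* or *odd* according to its distance from the root of the shrub. A shrub is *internal* if it contains the parent of a cut vertex, and is an *end shrub* otherwise.

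**Lemma 2.3.** *We can name the colour classes of $T$ as $T_A,T_B$ and choose $W$ with $|W|\le6/\tau$ so that*

*(a) each shrub has order at most $\tau k$,*

*(b) all cut vertices adjacent to internal shrubs lie in $T_A$,*

*(c) the end shrubs with parent in $T_B$ contain at most half of all vertices in end shrubs.*

*Proof.* While more than $\tau k$ vertices remain, take a lowest vertex whose remaining subtree has more than $\tau k$ vertices. Put it in $W_0$ and cut that subtree off. Finally add $r$ to $W_0$. Then $|W_0|\le2/\tau$, and (a) holds for $W_0$. Name the colour classes so that (c) holds for $W_0$.

Obtain $W$ from $W_0$ by adding the parents of the vertices in $W_0\cap T_B$, and the roots of the internal shrubs whose parent is in $T_B$. There are at most $|W_0|$ internal shrubs, so $|W|\le3|W_0|$. All new cut vertices lie in $T_A$, and the old end shrubs are untouched. Every shrub now adjacent to $W\cap T_B$ is an old end shrub. This gives (b) and (c). ∎

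## 3 Two tools for sparse graphs

### 3.1 Avoiding a small set

The first lemma shows that, when embedding a shrub, it is enough to look one step ahead.

**Lemma 3.1.** *Let $J$ be a graph of minimum degree at least $\rho k$, and let $U\subseteq V(J)$ with $|U|\le2k$. Call a vertex of $J-U$ strong if its degree in $J-U$ is at least $\beta k$, and weak otherwise. Suppose that all neighbours of weak vertices have degree at most $2k$ in $J$. Then all but at most $\xi k$ strong vertices lie in a subgraph of $J-U$ of minimum degree at least $\tau k$.*

*Proof.* Delete from $J-U$, one at a time, vertices of current degree less than $\tau k$. Let $Z$ be the set of deleted vertices. At most $\tau k|Z|$ edges of $J-U$ meet $Z$, so
$$\sum_{z\in Z}\deg_{J-U}(z)\le2\tau k|Z|.\tag{3.1}$$
A strong vertex has at least $\rho k$ neighbours outside $U$. A weak vertex has at least $\rho k$ neighbours in all, and the weak vertices together send at most $2k|U|\le4k^2$ edges to $U$. Thus $\rho k|Z|\le2\tau k|Z|+4k^2$, and so $|Z|\le8k/\rho$. By (3.1), the number of strong vertices in $Z$ is at most $2\tau|Z|/\beta\le16\tau k/(\beta\rho)\le\xi k$. ∎

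### 3.2 Finding a matching of dense pairs

A bipartite graph $M$ of maximum degree at most $\Delta$ has a matching of size at least $e(M)/\Delta$. We need a version of this fact in which the edges of the matching are replaced by dense pairs and by an expanding set.

**Lemma 3.2.** *Let $M$ be a bipartite graph with colour classes $S',L'$, at most $n$ vertices, and maximum degree at most $\Delta$. Then there are*

- *vertex-disjoint dense pairs $(X_i,Y_i)$ with $X_i\subseteq S'$, $Y_i\subseteq L'$ and $|X_i|\ge\nu k$, and*
- *a set $S^{\exp}\subseteq S'\setminus\bigcup X_i$, and for each $x\in S^{\exp}$ a set $N^*(x)\subseteq N_M(x)$ of size at least $dk$,*

*such that*

*(i) if $|U|\le k$, then at most $\xi k$ vertices $x\in S^{\exp}$ satisfy $|N^*(x)\cap U|\ge\xi|N^*(x)|$,*

*(ii) $|S^{\exp}|+\sum_i|X_i|\ge e(M)/\Delta-\xi n$.*

*Proof.* **Step 1: Removing dense spots.** Put $\gamma:=\xi^4/8$. A *spot* is a subgraph with at most $2k$ vertices and minimum degree at least $\gamma k$. Remove the edges of one spot after another from $M$, until the remaining graph $M_0$ contains no spot. From now on, only the removed subgraphs are called spots. Each has at least $(\gamma k)^2$ edges, so there are at most $n/(\gamma^2k)$ of them.

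Let $S^*$ consist of the vertices $x\in S'$ with $\deg_{M_0}(x)\ge\xi\Delta/4$, and put $N^*(x):=N_{M_0}(x)$. Then (i) holds for $S^*$. Indeed, $\xi k$ offending vertices together with $U$ would span at least $\xi^4k^2/4$ edges of $M_0$ on at most $2k$ vertices, and $M_0$ would contain a spot.

**Step 2: Making the spots disjoint.** Let each vertex $v$ independently join at most one spot, choosing $D$ with probability $\deg_D(v)/\Delta$. Let $V_D$ be the set of vertices that join $D$. Give each edge $xy$ of $D$ the weight
$$w(xy):=\frac{\Delta}{\deg_D(x)\deg_D(y)}\le\frac1{\gamma^2k}.$$
For $x\in V(D)$, the total weight of the edges of $D$ from $x$ to $V_D$ is a sum of at most $k$ independent terms, and its mean is $1$. Call $D$ *balanced* if all these sums lie in $[1-d,1+d]$. By Hoeffding's inequality and a union bound over $V(D)$, each spot is balanced with probability $1-o(1)$. So the expected number of vertices in unbalanced spots is at most $\xi n/4$.

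A vertex $x\in S'\setminus S^*$ joins some spot with probability at least $\deg_M(x)/\Delta-\xi/4$. We can therefore fix an outcome in which at least $e(M)/\Delta-\xi n/2$ vertices of $S'$ lie in $S^*$ or have joined a balanced spot.

**Step 3: Regularizing each spot.** Let $D$ be balanced. We claim that $D[V_D]$ contains disjoint dense pairs, with sides of size at least $\nu k$, that cover all but $20dk/\gamma^2$ vertices of $V_D\cap S'$.

We may assume $|V_D|\ge dk$. Apply Lemma 2.1 to $D[V_D]$ with $\eta=\varepsilon/2$. The clusters have size $m\ge2\nu k$. Discard the edges that meet the exceptional set, lie in irregular pairs, or lie in pairs of density below $3d$. These number at most $16dk^2$.

Take a largest matching of the surviving pairs of clusters, say of size $\mu$. By König's theorem, some $\mu$ clusters meet all surviving edges. Estimating the total weight of $D[V_D]$ in two ways gives
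$$(1-d)|V_D\cap S'|\le(1+d)\mu m+16dk/\gamma^2 .$$
Hence $\mu m\ge|V_D\cap S'|-19dk/\gamma^2$. From each matched cluster remove $\varepsilon m/2$ vertices, including all those with fewer than $2dm$ neighbours in the partner cluster. The resulting pairs are dense, and the claim follows.

The total loss over all spots is at most $20dn/\gamma^4\le\xi n/2$. So (ii) holds with $S^{\exp}:=S^*\setminus\bigcup X_i$. ∎

## 4 The rough structure of LKS graphs

### 4.1 Motivation

The cut vertices will be mapped to two sets $A,B\subseteq L$ with many edges between them, and each shrub will start at a neighbour of $A$ or $B$. By Lemma 3.1, such a neighbour is almost always usable if it has many unused neighbours itself. This is automatic for vertices of $L$, and nearly so for vertices of $S^{\exp}$. For vertices of $X_i$ it stays true until $Y_i$ fills up. We give up on all other vertices.

We would like almost all neighbours of $A$ and $B$ to be usable. If this fails, half of the neighbours will do for $B$, by Lemma 2.3(c). In return, we need that a vertex of $A$ rarely sees both sides of a pair.

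### 4.2 Finding the structure

**Lemma 4.1.** *The graph $G$ contains vertex-disjoint dense pairs $(X_i,Y_i)$ with $X_i\subseteq S$, $Y_i\subseteq L\setminus H$ and $|X_i|\ge\nu k$, a set $S^{\exp}\subseteq S\setminus\bigcup X_i$ with sets $N^*(x)\subseteq N(x)$ of size at least $dk$, and sets $A,B\subseteq L$ with the following properties. Write*
$$P:=\bigcup_i(X_i\cup Y_i),\qquad F:=(L\cup S^{\exp})\setminus(P\cup H),\qquad S^0:=V\setminus(P\cup F\cup H).$$

*(a) If $|U|\le k$, then at most $2\xi k$ vertices $x\in S^{\exp}$ satisfy $|N^*(x)\cap U|\ge\xi|N^*(x)|$.*

*(b) $e(A,B)\ge\delta^3Kn$.*

*(c) There is $c\in[0,1]$ such that all $a\in A$ satisfy $\deg(a,P)\ge c\deg(a)$ and $\deg(a,F)\ge(1-c-3\delta)\deg(a)$.*

*(d) One of the following holds.*

- **(H1)** *All $b\in B$ satisfy $\deg(b,S^0)\le\delta\deg(b)$.*
- **(H2)** *All $b\in B$ satisfy $\deg(b,S^0)\le\frac12\deg(b)$, and all $a\in A$ satisfy $\sum_i\min\{\deg(a,X_i),\deg(a,Y_i)\}\le2\delta K$.*

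*Proof.* **Step 1: The pairs.** Among the subgraphs of the bipartite graph $G[S,L]$ with maximum degree at most $\Delta$, let $M$ have the most edges. Direct the edges of $M$ from $L$ to $S$, and the other edges of $G[S,L]$ from $S$ to $L$. Consider the vertices reachable from $\{v\in S:\deg_M(v)<\Delta\}$, including this set itself. Let $R$ consist of those in $S$ and $Q$ of those in $L$. Put $A_1:=L\setminus Q$.

Every vertex of $Q$ has degree $\Delta$ in $M$, since otherwise switching along a directed path would enlarge $M$. Every vertex of $S\setminus R$ also has degree $\Delta$ in $M$. No directed edge leaves $R\cup Q$. Consequently
$$e(M[R,Q])=\Delta|Q|,\qquad e(M[S\setminus R,A_1])=\Delta|S\setminus R|,\qquad e_G(A_1,R)\le\Delta n.$$
Apply Lemma 3.2 to $M[R,Q]$ and to $M[S\setminus R,A_1]$, and take the union of the two outputs. By (2.1), each $Y_i$ avoids $H$. Property (a) holds, and
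$$|S^0|\le|R|-|Q|+2\xi n,\qquad|S^0\setminus R|\le\xi n.\tag{4.1}$$

**Step 2: Double counting.** We have $|A_1|-|S\setminus R|\ge2\alpha n+|R|-|Q|$. Therefore
$$e(A_1,L)\ge K|A_1|-K|S\setminus R|-\Delta n\ge K(2\alpha n+|R|-|Q|)-\Delta n .$$
Let $B_0:=\{v\in L:\deg(v,S^0)\le\frac12\deg(v)\}$. A vertex of $L\setminus B_0$ has more neighbours in $S^0$ than in $L$, so $e(A_1,L\setminus B_0)\le K|S^0|$. By (4.1), it follows that $e(A_1,B_0)\ge(2\alpha-3\xi)Kn$.

Let $A_2:=\{a\in A_1:\deg(a,R\cup S^0)\le\delta\deg(a)\}$. By (2.1), $H\subseteq A_2$. Moreover,
$$\operatorname{vol}(A_1\setminus A_2)\le e(A_1,R\cup S^0)/\delta\le2\xi Kn/\delta .\tag{4.2}$$
Hence $e(A_2,B_0)\ge\alpha Kn$.

**Step 3: Choosing $A$ and $B$.** Put
$$A_3:=\{a\in A_2:\deg(a,H)\le\delta\deg(a)\},\qquad A_4:=H\cup\{a\in A_2:\deg(a,A_1)\le\delta\deg(a)\}.$$
Then $H\subseteq A_4\subseteq A_3$.

Suppose first that $e(A_4,B_0)\ge\alpha Kn/2$. Then (H2) holds for $(A^*,B):=(A_4,B_0)$. Indeed, vertices of $H$ have no neighbours in any $X_i$. Any other $a\in A_4$ has degree $K$, and each pair has $X_i\subseteq R$ or $Y_i\subseteq A_1$. So the sum in (H2) is at most $\deg(a,R)+\deg(a,A_1)\le2\delta K$.

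Otherwise $\operatorname{vol}(A_2\setminus A_4)\ge\alpha Kn/2$. A vertex of $A_3\setminus A_4$ sends more than a $\delta$-fraction of its edges to $A_1$. A vertex of $A_2\setminus A_3$ sends more than a $\delta$-fraction of its edges to $H\subseteq A_3$. Thus $2e(A_3,A_1)\ge\delta\operatorname{vol}(A_2\setminus A_4)$, and (4.2) gives $e(A_3,A_2)\ge\alpha\delta Kn/5$. Now (H1) holds for $(A^*,B):=(A_3,A_2)$.

In either case $A^*\subseteq A_3$ and $e(A^*,B)\ge\alpha\delta Kn/5$. By pigeonhole, for some $c\in\{0,\delta,2\delta,\dots,1\}$ the set
$$A:=\{a\in A^*:c\le\deg(a,P)/\deg(a)<c+\delta\}$$
satisfies (b). It also satisfies (c), because each $a\in A_3$ has at most $2\delta\deg(a)$ neighbours in $S^0\cup H$. ∎

## 5 Embedding the tree

### 5.1 Outline

We split $V$ randomly into a set $V_1$ for the internal shrubs and a set $V_2$ for the rest of $T$.

An internal shrub must be embedded before we know where later cut vertices will go. So it must not waste the neighbours of any vertex in $A$. We achieve this by splitting the dense pairs in the ratio of the colour classes of the shrub, so that both sides fill up together. When the capacity of the pairs is exhausted, we continue from $F$.

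The end shrubs come last. By then all cut vertices are in place, and a greedy rule suffices.

### 5.2 Proof of Theorem 1.2

Apply Lemmas 2.3 and 4.1.

**Step 1: Splitting the host graph.** Let $h_1$ be the total order of the internal shrubs, and let $h_2:=k-h_1$. Put $\sigma_1:=h_1/K+\alpha/4$ and $\sigma_2:=1-\sigma_1$. Since $k/K\le1-\alpha/2$,
$$\sigma_sK\ge h_s+\alpha K/4\qquad(s=1,2).\tag{5.1}$$

List the cut vertices and internal shrubs by increasing distance from $r$. Take the longest initial sequence of internal shrubs with total order at most $(c\sigma_1-\alpha/8)K$; it is empty if this number is negative. Call these shrubs *early* and the other internal shrubs *late*. If late shrubs exist, their total order is at most
$$\big((1-c)\sigma_1-\alpha/8\big)K+\tau k.\tag{5.2}$$

For $j\in\{1,\dots,1/\delta\}$ put $\theta_j^+:=j\delta$ and $\theta_j^-:=1-(j-1)\delta$. Give each early shrub a *type* $j$ such that at most a $\theta_j^+$-fraction of its vertices are even and at most a $\theta_j^-$-fraction are odd. Let $g_j$ be the total order of the shrubs of type $j$, and put
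$$p_j^\pm:=\theta_j^\pm\,(g_j/K+\delta^2)/c .$$
If there are no early shrubs, we omit everything indexed by $j$. Otherwise $c>0$, each $p_j^\pm$ is at least $\delta^3$, and
$$\sum_j(p_j^++p_j^-)\le(1+\delta)(c\sigma_1-\alpha/8+\delta)/c\le\sigma_1 .$$

Now choose a random partition $V=V_1\cup V_2$, making the following choices independently.

- Each vertex outside $P$ goes to $V_s$ with probability $\sigma_s$.
- Each $X_i$ is partitioned uniformly at random into a part $X_i'$ of size $\sigma_2|X_i|$, parts $X_i^{j,\pm}$ of size $p_j^\pm|X_i|$, and a remainder. The part $X_i'$ goes to $V_2$ and the other parts go to $V_1$. Each $Y_i$ is treated in the same way.

Let $P^j:=\bigcup_i(X_i^{j,+}\cup Y_i^{j,+})$. The *channels* are the ordered pairs $(X_i^{j,+},Y_i^{j,-})$ and $(Y_i^{j,+},X_i^{j,-})$, which have *type* $j$, and the ordered pairs $(X_i',Y_i')$. Distinct channels are disjoint. A channel $(C,C')$ inside the $i$th pair has $|C'|\ge\delta^3|X_i|$.

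Call $v\in V\setminus S^0$ *typical* if each of the following numbers is within $\rho\deg(v)$ of its expectation, and *atypical* otherwise:

- the number of neighbours of $v$ in each of $V_1$, $V_2$, $V_2\setminus S^0$, $F\cap V_1$ and $P^j$;
- if $v\in S^{\exp}$, the numbers $|N^*(v)\cap V_s|$;
- if $v\in P$, the number of its neighbours in each part of the opposite side of its pair.

Each of these numbers is a sum of at most $\deg(v)$ indicator variables with non-positive covariances, and $\deg(v)\ge d\nu k$. By Chebyshev's inequality, $v$ is atypical with probability $o(1)$. By Markov's inequality, with probability $1-o(1)$ the atypical vertices have volume at most $\rho Kn$.

The number $e(A\cap V_2,B\cap V_2)$ never exceeds $e(A,B)$, and its mean is at least $(\sigma_2^2-o(1))e(A,B)$. So with probability bounded away from zero it is at least $\sigma_2^2e(A,B)/2\ge\delta^4Kn$. Fix an outcome with both properties.

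**Step 2: Cleaning.** We define three sets of possible roots for shrubs. Each vertex $x$ in them gets a set $\Gamma(x)\subseteq N(x)$.

- $R_1$ consists of the typical vertices of $\bigcup_jP^j$. If $(C,C')$ is the channel with $x\in C$, then $\Gamma(x):=N(x)\cap C'$.
- $R_2$ consists of the typical vertices of $F\cap V_1$. We put $\Gamma(x):=N(x)\cap V_1$ for $x\in L$, and $\Gamma(x):=N^*(x)\cap V_1$ for $x\in S^{\exp}$.
- $R_3$ consists of the typical vertices of $(P\cup F)\cap V_2$. We put $\Gamma(x):=N(x)\cap V_2$ for $x\in L$, $\Gamma(x):=N^*(x)\cap V_2$ for $x\in S^{\exp}$, and $\Gamma(x):=N(x)\cap Y_i'$ for $x\in X_i'$.

These sets avoid $H$, and by typicality $|\Gamma(x)|\ge2\beta k$ for every $x$. We shrink them using two rules, applied to each $R_\ell$ separately.

- **Rule 1.** If a vertex lies in at least one but fewer than $\rho k$ of the sets $\Gamma(x)$ with $x\in R_\ell$, remove it from these sets.
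- **Rule 2.** If $\Gamma(x)$ has lost more than $\beta k$ elements, remove $x$ from $R_\ell$.

For a given $\ell$, Rule 1 applies to each vertex at most once, so it causes at most $\rho kn$ losses. Hence Rule 2 removes at most $\rho n/\beta$ vertices from $R_\ell$. This remains true if other vertices are removed from $R_\ell$ along the way.

First apply the two rules to $R_3$ for as long as possible. Let $Z_0$ consist of all atypical vertices and the vertices removed from $R_3$. Put $Z_1:=\operatorname{sh}(Z_0)$ and $Z_2:=\operatorname{sh}(Z_1)$. Then $\operatorname{vol}(Z_0)\le2\rho Kn/\beta$, so $\operatorname{vol}(Z_2)\le8\rho Kn/(\beta\xi^2)$. Therefore the sets
$$A':=(A\cap V_2)\setminus Z_2,\qquad B':=(B\cap V_2)\setminus Z_2$$
satisfy $e(A',B')\ge\delta^4Kn/2$.

Next apply Rules 1 and 2 to $R_1$ and $R_2$, together with three further rules, until no rule applies.

- **Rule 3.** Remove from $R_1\cup R_2$ a vertex with fewer than $\rho k$ neighbours in $A'$.
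- **Rule 4.** Remove $a$ from $A'$ if more than $\xi\deg(a)$ of its neighbours have been removed from $R_1\cup R_2$.
- **Rule 5.** Remove from $A'$ a vertex with fewer than $\rho k$ neighbours in $B'$, or from $B'$ a vertex with fewer than $\rho k$ neighbours in $A'$.

**Claim 5.1.** *At the end, $A'$ and $B'$ are non-empty.*

*Proof.* Count the adjacent pairs $(a,x)$ such that $x$ is removed from $R_1\cup R_2$ while $a$ is still in $A'$. Rule 3 creates at most $\rho kn$ such pairs, and Rule 2 creates at most $2\rho Kn/\beta$. So Rule 4 removes a set of volume at most $3\rho Kn/(\beta\xi)$. Rule 5 lowers $e(A',B')$ by at most $2\rho kn$ in total. Together these losses are less than $\delta^4Kn/2$. ∎

From now on, $R_\ell$, $\Gamma$, $A'$ and $B'$ denote the final sets.

**Step 3: Finding roots.** Given a set $U$ of used vertices, call a channel $(C,C')$ *full* if $|C'\setminus U|<\xi|C'|$. In that case we call the vertices of $C$ *blocked*.

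A vertex $x\in R_\ell$ is a *$U$-root* if every rooted tree of order at most $\tau k$ embeds in $G-U$ so that

- the root goes to $x$ and all even vertices go to $R_\ell$, and
- whenever an even vertex goes to $x'$, its neighbours go to $\Gamma(x')$.

Such an embedding stays in the set $V_s$ containing $R_\ell$. For $\ell=1$ it stays in a single channel $(C,C')$, with the even vertices in $C$ and the odd vertices in $C'$.

**Claim 5.2.** *Let $(\ell,s)\in\{(1,1),(2,1),(3,2)\}$, and let $U\subseteq V_s$ with $|U|\le h_s$. Then all but at most $4\xi k$ of the unblocked vertices of $R_\ell\setminus U$ are $U$-roots.*

*Proof.* Let $J$ be the bipartite graph between $R_\ell$ and a disjoint copy of $\bigcup_{x\in R_\ell}\Gamma(x)$, in which $x$ is joined to the copy of $\Gamma(x)$. By Rules 1 and 2, its minimum degree is at least $\rho k$. Let $U^*$ consist of the at most $2k$ vertices of $J$ that represent vertices of $U$.

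We intend to apply Lemma 3.1 to $J$ and $U^*$. A vertex $x\in R_\ell\setminus U$ is weak when $|\Gamma(x)\setminus U|<\beta k$. There are three cases.

*(i) $x\in L$ and $\ell\in\{2,3\}$.* By (5.1), $|\Gamma(x)\setminus U|\ge(\sigma_s-\rho)K-\beta k-h_s\ge\beta k$. So $x$ is strong.

*(ii) $x\in S^{\exp}$.* By Lemma 4.1(a), with at most $2\xi k$ exceptions,
$$|\Gamma(x)\setminus U|\ge(\sigma_s-\xi)|N^*(x)|-\rho K-\beta k\ge\beta k.$$

*(iii) $x\in C$ for a channel $(C,C')$ inside the $i$th pair.* Suppose the channel is not full and $x$ is weak. Then $x$ has fewer than $2\beta k$ neighbours in $C'\setminus U$. By typicality it has at least $d|C'|/2$ neighbours in $C'$, so $|U\cap C'|\ge d|C'|/4$.

Moreover, $|C'\setminus U|\ge\xi\delta^3|X_i|\ge\varepsilon|X_i|$ and $d|C'\setminus U|\ge2\beta k$. By Fact 2.2, the number of weak vertices in $C$ is at most
$$\varepsilon|X_i|\le\frac{4\varepsilon}{d\delta^3}\,|U\cap C'|.$$
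Summed over all channels that are not full, this is at most $\xi k$.

So at most $3\xi k$ unblocked vertices of $R_\ell\setminus U$ are weak. In cases (ii) and (iii), $\Gamma(x)$ avoids $H$ by (2.1), and $R_\ell$ avoids $H$ too. Hence all neighbours of weak vertices, on either side of $J$, have degree at most $K$.

Lemma 3.1 now gives a subgraph of $J-U^*$ of minimum degree at least $\tau k$ that misses at most $\xi k$ strong vertices. Embed the tree greedily in this subgraph, never using the same vertex of $G$ twice. This is possible because the neighbours of any vertex of $J$ represent distinct vertices of $G$. ∎

**Step 4: Embedding the cut vertices and internal shrubs.** We follow the list from Step 1. We map $W\cap T_A$ to $A'$ and $W\cap T_B$ to $B'$. Early shrubs are embedded from $U$-roots in $R_1$, and late shrubs from $U$-roots in $R_2$. Here $U$ is the current set of used vertices in $V_1$, so $|U|\le h_1$.

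*Cut vertices.* The vertex $r$ can be placed by Claim 5.1. Let $w$ be a later cut vertex. If its parent is in $W$, then Rule 5 gives at least $\rho k$ candidates for $w$. Otherwise, by Lemma 2.3(b), $w\in T_A$ and its parent is an even vertex of an internal shrub. The parent is then mapped to $R_1\cup R_2$, and Rule 3 gives at least $\rho k$ candidates. Only cut vertices have been mapped to $V_2$, and $|W|<\rho k$, so some candidate is unused.

Now consider an internal shrub whose parent is mapped to $a\in A'$. The vertex $a$ is typical and has at most $\xi\deg(a)$ atypical neighbours. By Rule 4, at most $\xi\deg(a)$ of its neighbours were removed from $R_1\cup R_2$.

*Early shrubs.* Suppose the shrub has type $j$. We embed it in a channel of type $j$, as we did with the previous shrubs of this type. By Lemma 4.1(c),
$$\deg(a,R_1\cap P^j)\ge(cp_j^+-3\xi)K\ge\theta_j^+g_j+(\delta^3-3\xi)K .$$
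Suppose a channel $(C,C')$ of type $j$ has received shrubs of total order $g$. Then $|U\cap C|\le\theta_j^+g$ and $|U\cap C'|\le\theta_j^-g$. If the channel is full, then
$$|C|=\frac{\theta_j^+}{\theta_j^-}|C'|\le\frac{\theta_j^+g}{1-\xi}.$$
So at most $\theta_j^+g_j/(1-\xi)\le\theta_j^+g_j+2\xi k$ vertices of $P^j$ are used or blocked. As $\xi\ll\delta$, Claim 5.2 gives a neighbour of $a$ in $R_1\cap P^j$ that is a $U$-root. We embed the shrub from it.

*Late shrubs.* The quantity (5.2) is positive, so $(1-c)\sigma_1>4\delta$. By Lemma 4.1(c),
$$\deg(a,R_2)\ge\big((1-c)\sigma_1-4\delta\big)K .$$
No vertex of $R_2\subseteq F$ is blocked, and the early shrubs avoid $F$. By (5.2), more than $4\xi k$ of these neighbours are unused. By Claim 5.2 one of them is a $U$-root, and we embed the shrub from it.

**Step 5: Embedding the end shrubs.** We now work in $V_2$. Let $U$ be the current set of used vertices in $V_2$, so $|U|\le h_2$. In case (H1), call all end shrubs *urgent*. In case (H2), only those with parent in $T_B$ are urgent.

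In a *first round*, we repeat the following for as long as possible. Embed an urgent shrub in the unused vertices of some channel $(X_i',Y_i')$, with its root adjacent to the image of its parent, and with at least as many vertices in $X_i'$ as in $Y_i'$. Let $U_0$ be the set $U$ at the end of this round. Then
$$|U_0\cap Y_i'|\le|U_0\cap X_i'|+|W|\qquad\text{for all }i.\tag{5.3}$$

In a *second round* we embed the remaining shrubs one by one, the urgent ones first. Let $t$ be the next shrub, and let $v$ be the image of its parent.

**Claim 5.3.** *At most $|U|+3\delta K$ neighbours of $v$ in $V_2$ are used or blocked.*

*Proof.* Put $m_i:=|X_i'|=|Y_i'|$ and $q_i:=\min\{\deg(v,X_i'),\deg(v,Y_i')\}$. Let $I$ be the set of indices $i$ for which $(X_i',Y_i')$ is full. Then $\sum_{i\in I}m_i\le2k$, and for $i\in I$ we have
$$\deg(v,X_i'\cup Y_i')\le m_i+q_i\le|U\cap Y_i'|+\xi m_i+q_i .$$
No vertex of $V_2$ outside these channels is blocked. It therefore suffices to show that
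$$\sum_{i\in I}\big(q_i-|U\cap X_i'|\big)\le2\delta K.\tag{5.4}$$
If $t$ is not urgent, then (H2) holds and $v\in A$, which gives (5.4).

Suppose $t$ is urgent. For each $i$, one of the sets $(N(v)\cap X_i')\setminus U_0$ and $(N(v)\cap Y_i')\setminus U_0$ has fewer than $\xi m_i$ vertices. Otherwise, since $\xi m_i\ge\varepsilon|X_i|$, these two sets would span density at least $d$. They would then contain a bipartite subgraph of minimum degree at least $d\xi m_i/2\ge\tau k$. All its vertices are adjacent to $v$, so $t$ could be embedded there with its root on either side. We could thus put the larger colour class of $t$ in $X_i'$, and the first round would not have stopped.

Together with (5.3), this gives
$$q_i\le|U_0\cap X_i'|+|W|+\xi m_i\le|U\cap X_i'|+2\xi m_i,$$
and (5.4) follows. ∎

The vertex $v$ is typical and lies outside $Z_2$. We count its neighbours in $V_2\setminus(S^0\cup Z_1)$ using Lemma 4.1(c) and (d).

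- If (H2) holds and $t$ is urgent, there are at least $(\sigma_2/2-2\xi)K$ of them. So far $V_2$ contains only cut vertices and urgent shrubs, so $|U|\le|W|+h_2/2$ by Lemma 2.3(c).
- Otherwise there are at least $(\sigma_2-3\delta-2\xi)K$ of them, and $|U|\le h_2$.

In both cases, by (5.1) and Claim 5.3, at least $\alpha K/10$ of these neighbours are neither used nor blocked. If none of them is in $H$, then they all lie in $R_3$. By Claim 5.2 one of them is a $U$-root, and we embed $t$ from it.

Otherwise, map the root of $t$ to such a neighbour $u\in H$. Since $u\notin Z_1$, it has at least $(\sigma_2-2\xi)K>h_2+4\xi k$ neighbours in $V_2\setminus Z_0$. By (2.1) they lie in $L\setminus H$, so they belong to $R_3$ and are never blocked. By Claim 5.2, at every moment one of them is a $U$-root. We can therefore attach the subtrees below the root of $t$ to $u$, one at a time.

Thus every end shrub is embedded, and $T\subseteq G$. This proves Theorem 1.2. ∎

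## References

[AKS95] M. Ajtai, J. Komlós, E. Szemerédi. On a conjecture of Loebl. In *Graph Theory, Combinatorics, and Algorithms*, Wiley, 1995, 1135–1146.

[Coo09] O. Cooley. Proof of the Loebl–Komlós–Sós conjecture for large, dense graphs. *Discrete Math.* 309 (2009), 6190–6228.

[DPRS26] A. Davoodi, D. Piguet, H. Řada, N. Sanhueza-Matamala. The asymptotic version of the Erdős–Sós conjecture and beyond. arXiv:2603.17755.

[EFLS95] P. Erdős, Z. Füredi, M. Loebl, V. T. Sós. Discrepancy of trees. *Studia Sci. Math. Hungar.* 30 (1995), 47–57.

[HKP+I] J. Hladký, J. Komlós, D. Piguet, M. Simonovits, M. Stein, E. Szemerédi. The approximate Loebl–Komlós–Sós Conjecture I: The sparse decomposition. *SIAM J. Discrete Math.* 31 (2017), 945–982.

[HKP+II] Same authors. II: The rough structure of LKS graphs. Ibid., 983–1016; arXiv:1408.3871.

[HKP+III] Same authors. III: The finer structure of LKS graphs. Ibid., 1017–1071.

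[HKP+IV] Same authors. IV: Embedding techniques and the proof of the main result. Ibid., 1072–1148.

[HP16] J. Hladký, D. Piguet. Loebl–Komlós–Sós Conjecture: dense case. *J. Combin. Theory Ser. B* 116 (2016), 123–190.

[KPR20] T. Klimošová, D. Piguet, V. Rozhoň. A version of the Loebl–Komlós–Sós conjecture for skew trees. *European J. Combin.* 88 (2020), 103106.

[Pok24] A. Pokrovskiy. Hyperstability in the Erdős–Sós Conjecture. arXiv:2409.15191.

[PS12] D. Piguet, M. Stein. An approximate version of the Loebl–Komlós–Sós conjecture. *J. Combin. Theory Ser. B* 102 (2012), 102–125.

[Sze78] E. Szemerédi. Regular partitions of graphs. In *Problèmes combinatoires et théorie des graphes*, CNRS, 1978, 399–401.

[Woo26] D. R. Wood. The Erdős–Sós Theorem. arXiv:2609.17877.

[Zha11] Y. Zhao. Proof of the $(n/2-n/2-n/2)$ conjecture for large $n$. *Electron. J. Combin.* 18 (2011), P27.
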